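\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A short construction of the propagating terrace\\ in the two-tubes model of gravitational fingering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The two-tubes model describes gravitational fingering by a flow in two vertical lines that exchange fluid. Petrova, Tikhomirov and Efendiev proved that, for a small distance $l$ between the tubes, the unstably stratified states are joined by a terrace of two traveling waves. Their proof uses geometric singular perturbation theory and the persistence of invariant manifolds. We give a short proof that needs neither. The traveling wave system is rewritten as the profile equation of the viscous Burgers equation with an explicit perturbation of size $O(l)$. Schauder's theorem solves this equation, and a reflection gives the second wave. The argument also yields the explicit range $0<l\le 1/100$, a rate of convergence as $l\to0$, and an exact relation between the speeds and the intermediate concentrations.
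\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{General context}

A miscible flow driven by gravity in a porous medium is described by the incompressible porous medium (IPM) equation
\[
\partial_t c+\operatorname{div}(uc)=\nu\Delta c,\qquad \operatorname{div}u=0,\qquad u=-\nabla p-(0,c),
\]
for the concentration $c$, the velocity $u$ and the pressure $p$. If heavy fluid ($c=1$) lies above light fluid ($c=-1$), the interface breaks into fingers~\cite{ST,Wooding}. Menon and Otto~\cite{MO} bounded the width of the resulting mixing zone by a linear function of time. They also studied a pressure-free approximation, the transverse flow equilibrium (TFE) model.

To understand what selects the speed of the fingers, Petrova, Tikhomirov and Efendiev~\cite{PTE} replaced the horizontal variable by two points at distance $l$. Their main result~\cite[Theorem~1]{PTE} says that for small $l$ this \emph{two-tubes IPM model} has two consecutive traveling waves (TW)
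\[
(-1,-1)\xrightarrow{TW}(c_1^*,c_2^*)\xrightarrow{TW}(1,1).
\]
As $l\to0$, the middle state tends to $(1/2,-1/2)$ and the speeds tend to $\mp1/4$. Such a configuration is called a propagating terrace, after~\cite{DGM}.

The proof in~\cite{PTE}, the only one known to us, starts from the explicit waves of the two-tubes TFE model, which corresponds to $l=0$. These waves are shown to be transversal intersections of stable and unstable manifolds. Fenichel's theorem~\cite{Fenichel} reduces the six-dimensional system for $l>0$ to four dimensions, and the theory of normally hyperbolic manifolds~\cite{HPS} continues the intersections. The direction of the flow between the tubes is then checked along the perturbed orbits. Finally, two curves of end states are shown to cross.

\subsection{Informal description of the proof}

We prove the same theorem using three observations.
\begin{enumerate}
\item A reflection of the model exchanges the states $(-1,-1)$ and $(1,1)$ and fixes every state $(m,-m)$. So one wave from $(-1,-1)$ to some $(m,-m)$ is enough. By conservation of mass, a wave with half-difference $m$ at $+\infty$ ends at this state if its speed is $-m^2$.
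\item If the flow between the tubes keeps its direction, all unknowns are given by explicit integrals of the half-difference $a=(c_1-c_2)/2$. One scalar equation remains:
\[
a''=(m^2-a-E)\,a',\qquad |E|\le 6ml .
\]
Here $E$ is an explicit functional of $a$. For $E=0$ this is the equation of a Burgers shock profile, solved by a logistic curve.
\item We look for $a$ as a logistic curve with a variable rate. Monotonicity and convergence at $\pm\infty$ are then automatic. The equation becomes a fixed point problem, and the bound on $E$ gives an invariant compact convex set.
\end{enumerate}

The model, the use of the sum and difference of the concentrations, and the idea of fixing the direction of the flow between the tubes come from~\cite{PTE}. So does the fact that $c_1'/c_2'$ is constant along the TFE waves~\cite[Section~3]{PTE}, which suggested our unknown $\rho=a'/c_1'$. No result of~\cite{PTE} is used in the proof.

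Writing an elliptic equation as a convolution and then applying a fixed point argument is a standard way to construct waves in chemotaxis models~\cite{NPR,SS}. In particular, Griette, Magal and Zhao~\cite{GMZ} apply Schauder's theorem to monotone profiles in a weighted norm, as we do. Faye and Scheel~\cite{FS} replaced geometric singular perturbation theory by functional analysis in a different problem, using Fredholm theory.

Section~\ref{sec:statement} contains the model and the statements. The whole proof is in Section~\ref{sec:proof}. Section~\ref{sec:disc} comments on its scope.

\section{Problem statement and main result}\label{sec:statement}

\subsection{The model and the main theorem}

Fix $l>0$. The unknown $g=(c_1,c_2,u_1,u_2,q)$ depends on $(t,y)$. It consists of the concentrations and velocities in the two tubes and the pressure difference between them. The two-tubes IPM equations~\cite[Section~2]{PTE} are
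\begin{gather}
\partial_t c_1+\partial_y(u_1c_1)-\partial_{yy}c_1=-f,\label{eq:c1}\\
\partial_t c_2+\partial_y(u_2c_2)-\partial_{yy}c_2=f,\label{eq:c2}\\
\partial_y q=u_1-u_2+c_1-c_2,\qquad \partial_y u_1=q/l^2,\qquad u_1+u_2=0.\label{eq:darcy}
\end{gather}
The transversal velocity is $u_T=-q/l$. The exchange term carries the concentration of the tube that the fluid leaves:
\begin{equation}\label{eq:f}
f=\begin{cases}-q\,c_1/l^2,& q\le0,\\ -q\,c_2/l^2,& q\ge0.\end{cases}
\end{equation}
A \emph{traveling wave} with speed $V$ from $\alpha\in\R^5$ to $\beta\in\R^5$ is a solution $g=G(y-Vt)$ with $G(-\infty)=\alpha$ and $G(+\infty)=\beta$. All solutions below are classical.

\begin{definition}[{\cite[Definition~1]{PTE}, for two waves}]
Let $\sigma_0,\sigma_1,\sigma_2\in\R^5$ be stationary solutions of \eqref{eq:c1}--\eqref{eq:f}. A \textbf{propagating terrace} through these states is a pair of traveling waves, from $\sigma_0$ to $\sigma_1$ and from $\sigma_1$ to $\sigma_2$, whose speeds satisfy $v_1^*\le v_2^*$.
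\end{definition}

\begin{theorem}\label{thm:main}
For every $l\in(0,1/100]$ there is a number $m=m(l)$ with $|m-\frac12|\le 6l$ such that \eqref{eq:c1}--\eqref{eq:f} has a propagating terrace through the states
\[
\sigma_0=(-1,-1,0,0,0),\qquad \sigma_1=(m,-m,-m,m,0),\qquad \sigma_2=(1,1,0,0,0),
\]
with speeds $v_1^*(l)=-m^2$ and $v_2^*(l)=m^2$. In particular, the intermediate concentrations $c_1^*(l)=m$, $c_2^*(l)=-m$ and the speeds satisfy
\[
\lim_{l\to0}c_1^*(l)=-\lim_{l\to0}c_2^*(l)=\frac12,\qquad
\lim_{l\to0}v_2^*(l)=-\lim_{l\to0}v_1^*(l)=\frac14 .
\]
\end{theorem}

This contains~\cite[Theorem~1]{PTE}, with $l_0=1/100$.

\subsection{Scheme of proof}

\noindent Step I. \textit{One traveling wave.} In Section~\ref{sec:tw} we prove the following statement.

\begin{theorem}\label{thm:tw}
For every $l\in(0,1/100]$ there is a number $m$ with $|m-\frac12|\le6l$ such that \eqref{eq:c1}--\eqref{eq:f} has a traveling wave with speed $-m^2$ from $(-1,-1,0,0,0)$ to $(m,-m,-m,m,0)$.
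\end{theorem}

\noindent Step II. \textit{Propagating terrace.} In Section~\ref{sec:terrace} we reflect this wave and obtain Theorem~\ref{thm:main}.

\medskip
Apart from calculus, dominated convergence and the Arzel\`a--Ascoli theorem, we use only Schauder's theorem~\cite[Theorem~11.1]{GT}: \emph{a continuous map of a nonempty compact convex subset of a Banach space into itself has a fixed point.}

\section{Analysis of the two-tubes IPM model}\label{sec:proof}

Throughout this section $0<l\le1/100$.

\subsection{Traveling wave solution}\label{sec:tw}

\subsubsection{Scalar profile equation. Derivation}

We look for a wave with speed $-v$. Primes denote derivatives in $\xi=y+vt$. Put
\begin{equation}\label{eq:ansatz}
c_2=c_1-2a,\qquad u_1=-w,\qquad u_2=w,\qquad q=-l^2w'.
\end{equation}
If $w'>0$, then $f=w'c_1$. In this case \eqref{eq:darcy}, equation \eqref{eq:c1}, and half the sum of \eqref{eq:c1} and \eqref{eq:c2} become, respectively,
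\begin{align}
w-\tfrac{l^2}{2}w''&=a,\label{eq:w}\\
c_1''&=(v-w)c_1',\label{eq:first}\\
(c_1-a)''&=v(c_1-a)'-(aw)'.\label{eq:sum}
\end{align}
Subtracting \eqref{eq:sum} from \eqref{eq:first} gives $a''=va'+(aw)'-wc_1'$. Suppose that $w$, $a'$ and $c_1'$ are positive, and set
\[
\rho=\frac{a'}{c_1'},\qquad \mu=2+\frac{a\,w'}{a'\,w}.
\]
Then \eqref{eq:first} and the difference of the two equations read
\[
\frac{a''}{a'}=v-w+\frac{\rho'}{\rho},\qquad
\frac{a''}{a'}=v-w+w\Bigl(\mu-\frac1\rho\Bigr).
\]
Hence the pair \eqref{eq:first}--\eqref{eq:sum} is equivalent to the pair
\begin{align}
\rho'&=w(\mu\rho-1),\label{eq:rho}\\
a''&=(v-a-E)\,a',\qquad\text{where}\quad E=w-a+w\Bigl(\frac1\rho-\mu\Bigr).\label{eq:scalar}
\end{align}
Equations \eqref{eq:w} and \eqref{eq:rho} are linear in $w$ and $\rho$, and we now solve them explicitly.

\subsubsection{Scalar profile equation. Analysis}

Call $a\in C^1(\R)$ \emph{admissible with amplitude $m>0$} if
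\[
a(-\infty)=0,\qquad a(+\infty)=m,\qquad a'>0,\qquad a'(\pm\infty)=0,
\]
and $\ln a'$ is Lipschitz with constant at most $\sqrt2$. For such $a$ define
\begin{equation}\label{eq:defw}
w=K*a,\qquad K(z)=\frac{1}{\sqrt2\,l}\,e^{-\sqrt2|z|/l}.
\end{equation}
The kernel $K$ has integral $1$ and is the Green function of $1-\frac{l^2}{2}\partial_\xi^2$. So $w\in C^2$ solves \eqref{eq:w}, and
\[
w'=K*a'>0,\qquad w(-\infty)=0,\qquad w(+\infty)=m.
\]
With $\mu$ as above, define
\begin{equation}\label{eq:defrho}
\rho(\xi)=\int_\xi^\infty w(z)\exp\Bigl(-\int_\xi^z\mu w\Bigr)\,dz .
\end{equation}
The integral converges, because $\mu w\ge 2w(\xi)>0$ on $[\xi,\infty)$. The function $\rho$ is positive and $C^1$, and it solves \eqref{eq:rho}. Thus $E$ in \eqref{eq:scalar} is a continuous function determined by $a$ alone.

\begin{lemma}\label{lem:E}
If $a$ is admissible with amplitude $m$, then
\[
|a'-w'|\le l\,w',\qquad 2<1/\rho<4,\qquad |E|\le 6ml .
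\]
\end{lemma}

\begin{proof}
We have $e^{-\sqrt2|z|}\le a'(\xi-z)/a'(\xi)\le e^{\sqrt2|z|}$ and
\[
\int_\R K(z)\,e^{\pm\sqrt2|z|}\,dz=\frac1{1\mp l}.
\]
Hence $a'/(1+l)\le w'\le a'/(1-l)$, that is, $|a'-w'|\le lw'$. Integration from $-\infty$ gives $|a-w|\le lw$. Therefore $\mu$ takes values in the interval
\[
J=\Bigl[\,2+\frac{1-l}{1+l},\ 2+\frac{1+l}{1-l}\,\Bigr]\subset(2,4),
\qquad |J|=\frac{4l}{1-l^2}\le5l .
\]
Since
\[
\int_\xi^\infty \mu(z)\,w(z)\exp\Bigl(-\int_\xi^z\mu w\Bigr)\,dz=1,
\]
formula \eqref{eq:defrho} shows that $1/\rho(\xi)$ is a weighted average of $\mu$. So $1/\rho$ also takes values in $J$, and $|E|\le lw+5lw\le6ml$.
\end{proof}

\begin{lemma}\label{lem:wave}
Let $a\in C^2(\R)$ be admissible with amplitude $m$ and solve \eqref{eq:scalar} with $v=m^2$. Then \eqref{eq:c1}--\eqref{eq:f} has a traveling wave with speed $-m^2$ from $(-1,-1,0,0,0)$ to $(m,-m,-m,m,0)$.
\end{lemma}

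\begin{proof}
Put $c_1(\xi)=-1+\int_{-\infty}^\xi a'/\rho$ and define the other unknowns by \eqref{eq:ansatz}. Equations \eqref{eq:w}, \eqref{eq:rho} and \eqref{eq:scalar} hold, and $w$, $w'$, $a'$, $c_1'$ are positive. By the derivation above, we have a solution of \eqref{eq:c1}--\eqref{eq:f}.

By Lemma~\ref{lem:E}, both $c_1'$ and $w'$ are at most $4a'$. So $c_1(+\infty)$ is finite, and $c_1'$ and $q$ vanish at $\pm\infty$. The limit at $-\infty$ is therefore $(-1,-1,0,0,0)$. Integrating \eqref{eq:sum} over $\R$ gives
\[
0=v\,\bigl(c_1(+\infty)-m+1\bigr)-m^2 .
\]
As $v=m^2$, this means $c_1(+\infty)=m$. By \eqref{eq:ansatz}, the limit at $+\infty$ is $(m,-m,-m,m,0)$.
\end{proof}

\subsubsection{Scalar profile equation. Existence}

Let $\mathcal S$ be the set of pairs $(m,k)$, with $m\in\R$ and $k:\R\to\R$, such that
\[
\bigl|m-\tfrac12\bigr|\le\tfrac1{10},\qquad \sup\bigl|k-\tfrac14\bigr|\le\tfrac18,\qquad \operatorname{Lip}(k)\le\tfrac18 .
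\]
We regard $\mathcal S$ as a subset of the Banach space of pairs with continuous $k$ and finite norm $|m|+\sup_\xi e^{-|\xi|}|k(\xi)|$. It is nonempty and convex. By the Arzel\`a--Ascoli theorem it is compact, and convergence in $\mathcal S$ is the same as convergence of $m$ together with pointwise convergence of $k$.

To $(m,k)\in\mathcal S$ we attach the profile
\[
a=ms,\qquad s(\xi)=\Bigl(1+\exp\Bigl(-\int_0^\xi k\Bigr)\Bigr)^{-1}.
\]
The function $s$ increases from $0$ to $1$, and
\begin{equation}\label{eq:s}
0<s'=k\,s(1-s)\le e^{-|\xi|/8}.
\end{equation}
Moreover, $\operatorname{Lip}(\ln k)\le1$ and $|(\ln(s(1-s)))'|=k|1-2s|\le\frac38$. Since $\frac{11}{8}<\sqrt2$, the profile $a$ is admissible with amplitude $m$.

Let $E$ be the function determined by $a$. Its averages with respect to $s'\,d\xi$ over the two half-lines and over the whole line are
\[
E_-(\xi)=\frac1{s(\xi)}\int_{-\infty}^\xi Es',\qquad
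E_+(\xi)=\frac1{1-s(\xi)}\int_\xi^\infty Es',\qquad
\bar E=\int_\R Es'.
\]
Define
\[
T(m,k)=(\tilde m,\tilde k)=\Bigl(\frac12+\frac{\bar E}{m},\ \ \frac m2+E_+-E_-\Bigr).
\]
This is equation \eqref{eq:scalar} with $v=m^2$, integrated once and solved for $m$ and $k$; see \eqref{eq:integrated} below.

\begin{lemma}\label{lem:T}
The map $T$ sends $\mathcal S$ continuously into itself, and $|\tilde m-\frac12|\le6l$.
\end{lemma}

\begin{proof}
\emph{Invariance.} By Lemma~\ref{lem:E}, the quantities $|E|$, $|E_\pm|$ and $|\bar E|$ are at most $\delta:=6ml\le0.036$. Hence
\[
\bigl|\tilde m-\tfrac12\bigr|\le6l<\tfrac1{10},\qquad
\bigl|\tilde k-\tfrac14\bigr|\le\tfrac1{20}+2\delta\le0.122<\tfrac18 .
\]
By \eqref{eq:s}, $E_-'=k(1-s)(E-E_-)$ and $E_+'=ks(E_+-E)$. Therefore $|\tilde k'|\le2\delta k<\frac18$.

\emph{Continuity.} Let $(m_n,k_n)\to(m,k)$ in $\mathcal S$. Then $s_n\to s$ and $s_n'\to s'$ pointwise and boundedly. By \eqref{eq:defw}, the same holds for $w_n$ and $w_n'$, and hence for $\mu_n$, which takes values in $(2,4)$. For fixed $\xi$ and large $n$, the integrand in \eqref{eq:defrho} is at most
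\[
e^{-2w_n(\xi)(z-\xi)}\le e^{-w(\xi)(z-\xi)} .
\]
So $\rho_n\to\rho$ and $E_n\to E$ pointwise. Finally, $|E_ns_n'|\le e^{-|\xi|/8}$, so dominated convergence gives $\tilde m_n\to\tilde m$ and $\tilde k_n\to\tilde k$ pointwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tw}]
By Lemma~\ref{lem:T} and Schauder's theorem, $T$ has a fixed point $(m,k)\in\mathcal S$. It satisfies $|m-\frac12|\le6l$ and $m^2=\frac m2+\bar E$. Using \eqref{eq:s} and the identity $\bar E=sE_-+(1-s)E_+$, we obtain
\begin{equation}\label{eq:integrated}
\begin{split}
s'&=s(1-s)\Bigl(\frac m2+E_+-E_-\Bigr)=\frac m2\,s(1-s)+s(\bar E-E_-)\\
&=m^2s-\frac m2\,s^2-\int_{-\infty}^\xi Es'.
\end{split}
\end{equation}
Thus $s\in C^2$ and $s''=(m^2-ms-E)s'$. So $a=ms$ solves \eqref{eq:scalar} with $v=m^2$, and Lemma~\ref{lem:wave} gives the wave.
\end{proof}

\subsection{Existence of the propagating terrace}\label{sec:terrace}

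\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let
\[
R(c_1,c_2,u_1,u_2,q)=(-c_2,-c_1,-u_2,-u_1,-q).
\]
If $g$ solves \eqref{eq:c1}--\eqref{eq:f}, then so does $\hat g(t,y)=Rg(t,-y)$. Indeed, \eqref{eq:darcy} is preserved. The two cases in \eqref{eq:f} are exchanged, which gives $\hat f(t,y)=f(t,-y)$. The left sides of \eqref{eq:c1} and \eqref{eq:c2} for $\hat g$ are minus the left sides of \eqref{eq:c2} and \eqref{eq:c1}, respectively, for $g$ at $(t,-y)$.

Let $G(y+m^2t)$ be the wave from $\sigma_0$ to $\sigma_1$ given by Theorem~\ref{thm:tw}. Then $RG(-(y-m^2t))$ is a wave with speed $m^2$ from $R\sigma_1=\sigma_1$ to $R\sigma_0=\sigma_2$. The three states are stationary solutions, since each has $q=0$, $u_1+u_2=0$ and $u_1-u_2+c_1-c_2=0$. As $-m^2<m^2$, the two waves form a terrace. The limits follow from $|m-\frac12|\le6l$.
\end{proof}

\section{Discussion}\label{sec:disc}

\textbf{1. Shape of the waves.} Both concentrations increase strictly along both waves. For the first wave this follows from $c_1'=a'/\rho$, $c_2'=(1/\rho-2)a'$ and Lemma~\ref{lem:E}, and the reflection preserves it. In particular, the concentrations stay in $(-1,1)$.

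\medskip\noindent
\textbf{2. The TFE limit.} For $l=0$ one has $w=a$, $\mu=3$, $\rho=1/3$ and $E=0$. The fixed point is $(m,k)=(1/2,1/4)$, which gives
\[
a=\frac{1}{2(1+e^{-\xi/4})},\qquad c_1=-1+3a,\qquad c_2=-1+a.
\]
This is the TFE wave found in~\cite{PTE}. The classification of all TFE waves and terraces~\cite[Theorems~2 and~3]{PTE} is a separate result, which we neither use nor reprove.

\medskip\noindent
\textbf{3. Remaining questions.} Like~\cite[Theorem~1]{PTE}, our theorem makes no claim of uniqueness or stability. The constant $1/100$ has not been optimized. The simulations reported in~\cite[Section~5]{PTE} suggest that a terrace exists for every $l>0$. The reflection and the derivation of \eqref{eq:rho}--\eqref{eq:scalar} do not require $l$ to be small, but Lemma~\ref{lem:E} and the invariance of $\mathcal S$ do, so the present argument does not settle this question.

\end{document}
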